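\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Leb}{Leb}

\title{\bf The modulus of continuity of Monge-Amp\`ere potentials for measures dominated by capacity}
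\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact K\"ahler manifold of dimension $n\ge 2$, a measure dominated by the $q$-th power of the capacity, $q>1$, has a continuous Monge-Amp\`ere potential by Ko{\l}odziej's theorem. We show that these potentials are equicontinuous if $q>n$, and need not be if $q<n$. For $q>n$ they have modulus of continuity $|\log\delta|^{-\gamma}$ for every $\gamma<(q-n)/n$, and the bound $(q-n)/n$ is optimal. The same threshold holds on Hermitian manifolds. It also governs the distance functions of the associated metrics.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} Monge-Amp\`ere equation, capacity, modulus of continuity, diameter, complex Sobolev space.

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32W20, 32U20, 32Q15.

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\ge 2$, and let $\omega$ be a Hermitian form on $X$. We normalize $\dc$ so that $\ddc\log|z|$ is the Dirac mass on $\C$, and we write $\omega_\varphi:=\omega+\ddc\varphi$. The capacity of a Borel set $E\subset X$ is
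$$\capa_\omega(E):=\sup\Big\{\int_E\omega_w^n:\ w \text{ is $\omega$-psh},\ -1\le w\le 0\Big\}.$$
For constants $A>0$ and $q>1$, let $\K_{A,q}$ be the set of continuous $\omega$-psh functions $\varphi$ whose Monge-Amp\`ere measure $\mu=\omega_\varphi^n$ satisfies
\begin{equation}\label{eq-dom}
\mu(E)\le A\capa_\omega(E)^q\quad\text{for every Borel set } E\subset X.
\end{equation}
This is the basic hypothesis of Ko{\l}odziej's theory. Every nonzero measure satisfying \eqref{eq-dom} is, up to a constant factor, the Monge-Amp\`ere measure of a continuous $\omega$-psh function, and the elements of $\K_{A,q}$ have uniformly bounded oscillation. See \cite{K98,K05,EGZ} for the K\"ahler case and \cite{KN15,KN21} for the Hermitian case. The measure may be singular, and the proof of continuity gives no modulus.

We determine when there is a uniform modulus, and how large it is. Put
$$\gamma_q:=\frac{q-n}{n},\qquad \LL(x,y):=\max\{-\log\dist(x,y),1\},$$
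where $\dist$ is the distance induced by $\omega$.

\begin{theorem}\label{th-main}
Assume that $\omega$ is K\"ahler and $q>n$. For every $\gamma\in(0,\gamma_q)$ there is a constant $C=C(X,\omega,A,q,\gamma)$ such that
$$|\varphi(x)-\varphi(y)|\le C\,\LL(x,y)^{-\gamma}$$
for all $\varphi\in\K_{A,q}$ and $x,y\in X$. If $\omega$ is only Hermitian, the same holds for every $\gamma\in(0,\gamma_q/3)$.
\end{theorem}

Since $q>1$ suffices for continuity, the condition $q>n$ may look like an artifact of the proof. It is not, even for smooth metrics. When $\omega_\varphi$ is a metric, we denote its distance by $d_\varphi$.

\begin{theorem}\label{th-sharp}
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $1<q<n$ and $\gamma=0$;
\item[(ii)] $\omega$ is K\"ahler, $q\ge n$ and $\gamma>\gamma_q$.
\end{enumerate}
Then there are constants $A,c>0$, smooth functions $\varphi_N\in\K_{A,q}$ with $\omega_{\varphi_N}>0$, and points $x_N\ne y_N$ with $\dist(x_N,y_N)\to0$, such that
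$$|\varphi_N(x_N)-\varphi_N(y_N)|\ge c\,\LL(x_N,y_N)^{-\gamma},\qquad d_{\varphi_N}(x_N,y_N)\ge c\,\LL(x_N,y_N)^{-\gamma/2}.$$
\end{theorem}

So on every compact K\"ahler manifold, the classes $\K_{A,q}$, $A>0$, have a logarithmic modulus of continuity if and only if $q>n$, and the supremum of the admissible exponents is $\gamma_q$. For $q<n$ and large $A$ they have no modulus at all. We do not decide whether equicontinuity holds for $q=n$, or whether the exponent $\gamma_q$ is attained.

Earlier estimates for the modulus of continuity use more than \eqref{eq-dom}. For densities in $L^p$, $p>1$, the solution is H\"older continuous \cite{K08,DDGHKZ}. Moduli for densities in Orlicz spaces were obtained in \cite{GPTW,GGZ}; see \cite{DDP} for results in big classes. Measures with H\"older continuous potentials are characterized in \cite{DN,DKN} by the H\"older continuity of the functional $u\mapsto\int u\,d\mu$. The closest result that we know is in \cite{KN19}, where a modulus for the Dirichlet problem is derived from \eqref{eq-dom} together with an additional, local, domination by capacity. Such hypotheses serve to show that $\mu$ gives small mass to the set where $\varphi$ is far from its regularization. That set has small volume, but its capacity need not be small, so \eqref{eq-dom} cannot be applied to it directly.

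One reason to look for a modulus is geometric. Y.~Li \cite{Li} and Guedj-Guenancia-Zeriahi \cite{GGZ} showed that the modulus of a K\"ahler potential controls the distance. Vu \cite{Vu} extended this to the complex Sobolev space of Dinh-Sibony \cite{DS}, and thereby to Hermitian metrics. Theorem \ref{th-main} supplies the continuity which these results assume.

\begin{corollary}\label{cor-dist}
Let $q$ and $\gamma$ be as in Theorem \ref{th-main}, and let $\varphi\in\K_{A,q}$. Every $f\in W^{1,2}(X)$ with $df\wedge\dc f\le\omega_\varphi$ has a representative satisfying
$$|f(x)-f(y)|\le C\,\LL(x,y)^{-\gamma/2},\qquad C=C(X,\omega,A,q,\gamma).$$
In particular, if $\omega_\varphi$ is a smooth Hermitian metric outside a proper analytic set $V$, then $d_\varphi\le C\LL^{-\gamma/2}$ on $X\setminus V$, and the diameter of $(X\setminus V,d_\varphi)$ is at most $C$.
\end{corollary}

In contrast with the diameter bounds of \cite{GPSS}, no entropy bound on the volume form is required. By Theorem \ref{th-sharp}, the distance functions need not be equicontinuous for $q<n$, and the bound $\gamma_q/2$ on their exponent is optimal in the K\"ahler case. A second consequence is the stability of the equation under weak convergence.

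\begin{corollary}\label{cor-stab}
Assume that $\omega$ is K\"ahler and $q>n$. Let $\varphi_j\in\K_{A,q}$ with $\sup_X\varphi_j=0$. If $\omega_{\varphi_j}^n$ converges weakly, then $\varphi_j$ converges uniformly. This is false for $1<q<n$ and large $A$.
\end{corollary}

The same example, with the measures $e^{-\varphi_N}\omega_{\varphi_N}^n$, shows that \cite[Corollary 3.2]{KN21} (arXiv version) needs an extra hypothesis if it is read for arbitrary weakly convergent sequences. That statement is not used below.

Theorem \ref{th-main} is proved along the following lines. The set where $\varphi$ drops by $\eps$ at scale $e^{-\ell}$ lies mostly in a tube of radius $e^{-\ell}$ around a random algebraic hypersurface of degree about $k=\ell/\eps$. This hypersurface carries a twisted K\"ahler-Einstein metric of volume about $k^n$. By comparison geometry, the part of the tube over a unit ball of that metric has capacity $O(1/\ell)$. Applying \eqref{eq-dom} to each part bounds the mass of the tube by $k^n\ell^{-q}=\eps^{-n}\ell^{n-q}$, which explains both the threshold and the exponent. To reach that exponent we localize the bound to sublevel sets and iterate it. The examples in Theorem \ref{th-sharp} come from tubes around rescaled theta divisors, for which this count is nearly exact.

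\section{Proof of main results}

We write $\B_r\subset\C^n$ and $\D_r\subset\C$ for the ball and the disc of radius $r$ centered at $0$. Put $\beta:=\ddc|z|^2$, and let $\FS$ be the Fubini-Study form, equal to $\ddc\log|(1,z)|$ in an affine chart. Let $\Capa$ be the Bedford-Taylor capacity relative to $\B_3$. On subsets of $\B_2$ it is comparable to $\capa_{\FS}$, and also to $\capa_\omega$ when $\B_4$ is a chart of $X$; see \cite[pp.~52--53]{K05}. Standard facts of pluripotential theory are taken from \cite{BT,GZ}.

For a psh function $u$ put $\hat u_r(x):=\sup_{|y-x|\le r}u(y)$. Let $\chi_r$ be the rescalings of a radial smoothing kernel supported in $\{1/2\le|z|\le1\}$, so that $u\le u*\chi_r\le\hat u_r$. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide constants with the same dependence as those in the statement being proved. Two elementary lemmas come first.

\begin{lemma}\label{le-comp}
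Let $u,v,w$ be continuous psh functions on a complex manifold $Y$ of dimension $p$, with $\{u<v\}\Subset Y$. Let $0<\eta\le b$ and assume that $u-b\le w\le\max\{u,v\}+b$. Then, for $1\le j\le p$,
$$\int_{\{u<v-\eta\}}(\ddc w)^j\wedge(\ddc u)^{p-j}\le(3b/\eta)^j\int_{\{u<v\}}(\ddc u)^p.$$
\end{lemma}

\begin{proof}
Put $\lambda:=\eta/(3b)$ and $v':=(1-\lambda)v+\lambda(w-b)$. We have $v'\le\max\{u,v\}$, and $v'-u>(1-\lambda)\eta-2\lambda b\ge0$ on $\{u<v-\eta\}$. Hence
$$\{u<v-\eta\}\subset\{u<v'\}\subset\{u<v\}.$$
Apply the comparison principle to $u$ and $v'$ with the current $(\ddc u)^{p-j}$, and use $\ddc v'\ge\lambda\ddc w$.
\end{proof}

\begin{lemma}\label{le-slope}
Let $\delta>0$ be small, and let $u$ be psh near $x+\overline\B_{\delta^{2/3}}$ with $\hat u_{\delta^{2/3}}(x)\le u(x)+b$. Let $M_\tau$ be the mean of $u$ on the sphere of center $x$ and radius $\tau$. Then, for $0<\tau\le\delta^{3/4}$,
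$$\hat u_{2\tau}(x)-\hat u_\tau(x)\le\frac{C_nb}{|\log\tau|},\qquad \hat u_\tau(x)-M_\tau\le\frac{C_nb}{|\log\tau|}\cdot$$
\end{lemma}

\begin{proof}
The function $\hat u_\tau(x)$ is convex in $\log\tau$, and $\log(\delta^{2/3}/\tau)\ge|\log\tau|/9$. This gives the first inequality. The Poisson formula for the nonpositive function $u-\hat u_\tau(x)$ gives $\hat u_\tau(x)-M_\tau\lesssim\hat u_\tau(x)-\hat u_{\tau/2}(x)$, whence the second.
\end{proof}

We now turn to hypersurfaces. For a K\"ahler form $\Theta$ on a manifold of dimension $n-1$, we put $\Ric\Theta:=-\frac12\ddc\log\Theta^{n-1}$, which represents the first Chern class.

\begin{lemma}\label{le-KE}
Let $Y\subset\PP^n$ be a smooth hypersurface of degree $d$. Let $\iota:\PP^n\to\PP^N$ be an embedding given by forms of degree $d$, and put $\theta:=\iota^*\FS|_Y$. Then there is a K\"ahler form $\Theta$ on $Y$ such that
$$\Ric\Theta=-\Theta+3n\,\theta\quad\text{and}\quad\Theta\ge\theta.$$
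\end{lemma}

\begin{proof}
The class $c_1(K_Y)+3n\{\theta\}$ is $d-n-1+3nd>0$ times the hyperplane class. So the equation has a solution by the Aubin-Yau theorem \cite{Aubin,Yau}. Let $T$ be the trace of $\theta$ with respect to $\Theta$. The bisectional curvature of $2\pi\FS$ is at most $2$, for every $N$. The Chern-Lu formula \cite{Lu}, with $\Delta$ the complex Laplacian of $2\pi\Theta$, gives
$$\Delta T\ge\langle\Ric\Theta,\theta\rangle_\Theta-2T^2=-T+3n|\theta|_\Theta^2-2T^2\ge T^2-T.$$
Thus $T\le1$ by the maximum principle.
\end{proof}

Fix a number $r_0>0$ with the following two properties for the Fubini-Study distance.
\begin{enumerate}
\item[(a)] The $r_0$-neighborhood of $\B_1$ in $\PP^n$ lies in $\B_{5/4}$.
\item[(b)] In any projective space with homogeneous coordinates split as $[w':w'']$, the $r_0$-neighborhood of $\{2|w'|\le|w''|\}$ lies in $\{|w'|\le|w''|\}$.
\end{enumerate}
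One $r_0$ works in (b) for all dimensions, because $\arctan(|w'|/|w''|)$ is a fixed multiple of the distance to $\{w'=0\}$.

In the next three statements, $q>n$ and $\mu$ is a positive measure on $\B_2$, extended by zero, with $\mu\le A\Capa^q$. The first is our tube estimate. For Monge-Amp\`ere measures of H\"older continuous functions, the mass of tubes around algebraic sets was estimated by another method in \cite{DTDK}.

\begin{lemma}\label{le-tube}
Let $Y\subset\PP^n$ be a smooth hypersurface, and let $\Theta$ be a K\"ahler form on $Y$ with $\Theta\ge\FS$ and $\Ric\Theta\ge-\Theta$. Let $e\in\C^n$ be a unit vector such that $Y\cap\C^n$ contains no line of direction $e$. Let $S$ be an open subset of $Y\cap\B_1$, and let $S'$ be its $r_0$-neighborhood in $(Y,\Theta)$. Then, for $0<r<1/2$,
$$\mu(S+\D_re)\le C_{n,q}\,A\,|\log r|^{-q}\int_{S'}\Theta^{n-1}.$$
\end{lemma}

\begin{proof}
Put $\ell:=|\log r|$. Fix $x\in S$, denote by $B(x,\cdot)$ the geodesic balls of $\Theta$, and let $V(x):=\int_{B(x,r_0/2)}\Theta^{n-1}$. By the Bishop-Gromov theorem,
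\begin{equation}\label{eq-BG}
\int_{B(x,2r_0)}\Theta^{n-1}\lesssim V(x)\lesssim1.
\end{equation}
By \cite[Theorem 6.33]{CC}, the Ricci bound also provides a smooth function $\xi:Y\to[0,1]$, equal to $1$ on $B(x,r_0)$ and supported in $B(x,2r_0)$, with $|\Delta_\Theta\xi|\lesssim1$.

Let $f$ be the largest $\Theta$-psh function below $-\xi$. Then $-1\le f\le0$, and $f=-1$ on $B(x,r_0)$. By \cite{Berman,Tosatti}, $f$ is continuous and
$$(\Theta+\ddc f)^{n-1}=\mathbf 1_{\{f=-\xi\}}(\Theta-\ddc\xi)^{n-1}.$$
On the contact set $\{f=-\xi\}$ the form $\Theta-\ddc\xi$ is semipositive, so its determinant is controlled by its trace. The contact points where $f<0$ lie in $B(x,2r_0)$. Hence
\begin{equation}\label{eq-env}
\int_{\{f<0\}}(\Theta+\ddc f)^{n-1}\lesssim V(x).
\end{equation}

The map $\pi(\zeta,t):=\zeta+te$ extends holomorphically to $\PP^n\times\C\to\PP^n$. As $\Theta\ge\FS$, there is a dimensional constant $C_1\ge4$ such that
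$$\pi^*\FS\le\Omega:=C_1(\Theta+\ddc|t|^2)\quad\text{on } Y\times\D_1.$$
On $(Y\cap\C^n)\times\C$ the map $\pi$ has finite fibers. So $G_x:=\pi(B(x,r_0)\times\D_r)$ is open, and its capacity can be computed with smooth test functions. Let $w$ be a smooth $\FS$-psh function with $-1\le w\le0$. Put
$$g(t):=\max\{1+2\ell^{-1}\log|t|,-1\},\qquad h(\zeta,t):=C_1\big(f(\zeta)+g(t)+3/2\big).$$
The subset $W:=\{h<w\circ\pi\}$ of $Y\times\D_1$ satisfies
$$B(x,r_0)\times\D_r\subset W\subset\{f<0\}\times\D_{\sqrt r}.$$
The area formula and the comparison principle for $\Omega$-psh functions give
\begin{align*}
\int_{G_x}(\FS+\ddc w)^n&\le\int_W\big(\Omega+\ddc(w\circ\pi)\big)^n\le\int_W(\Omega+\ddc h)^n\\
&\le nC_1^n\,(2r+2/\ell)\int_{\{f<0\}}(\Theta+\ddc f)^{n-1}.
\end{align*}
By \eqref{eq-env} we get $\capa_{\FS}(G_x)\lesssim V(x)/\ell$. Since $V(x)\lesssim1$, it follows that $\mu(G_x)\lesssim A\ell^{-q}V(x)$.

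Now let $x$ run over a maximal $r_0$-separated subset of $S$. The sets $G_x$ cover $S+\D_re$, and the balls $B(x,r_0/2)$ are disjoint and lie in $S'$. Summing over $x$ proves the lemma.
\end{proof}

The next step passes from hypersurfaces to psh functions at a single scale. It uses Demailly's Bergman kernel approximation \cite{Demailly}, and zeros of Gaussian polynomials as in \cite{SZ}.

\begin{proposition}\label{pro-one}
For every $B\ge1$ there are $C,r_1>0$, depending only on $n,q,B$, with the following property. Let $0<r<r_1$ and $r\le\eta\le1$, and let $e\in\C^n$ be a unit vector. Let $u,v$ be psh functions on $\B_3$ which are bounded by $B$ and $r^{-3}$-Lipschitz. Assume that $u$ is smooth and $\{u<v\}\subset\B_1$. Let $E$ be the set of $x\in\B_1$ for which there is $\tau\in(0,r]$ such that
\begin{itemize}
\item the mean of $u$ on the circle $x+(\partial\D_\tau)e$ is larger than $u(x)+\eta$;
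\item $u<v-\eta$ on the disc $x+\overline\D_\tau e$.
\end{itemize}
Then
$$\mu(E)\le CA\,\eta^{-n}|\log r|^{n-q}\int_{\{u<v\}}(\ddc u)^n.$$
\end{proposition}

\begin{proof}
Put $\ell:=|\log r|$ and $k:=\lceil C_0\ell/\eta\rceil$, where $C_0$ is a large constant. We take $r_1$ so small that $k\le r^{-2}$. Then $ku$ and $kv$ vary by at most $1$ over distances up to $r^5$. The error terms $O(\ell)$ below do not depend on $C_0$, so we can choose $C_0$ to make each of them smaller than $k\eta/10$.

\medskip\noindent\emph{Step 1: polynomials.} Fix an integer $\Lambda$ with $\Lambda\log(3/2)>2B$. Let $\tilde u$ be $\max\{u,\Lambda\log(|z|/2)-B\}$ on $\B_3$, and $\Lambda\log(|z|/2)-B$ elsewhere. It is psh on $\C^n$ and equals $u$ on $\B_2$. The entire functions $P$ with
$$\|P\|^2:=\int_{\C^n}|P|^2e^{-2k\tilde u}(1+|z|^2)^{-n-2}\beta^n<\infty$$
are the polynomials of degree at most $k\Lambda+1$. Let $p=(p_i)$ be an orthonormal basis of this space. We claim that
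\begin{equation}\label{eq-berg}
ku-O(1)\le\log|p|\le ku+O(\ell)\quad\text{on }\B_{7/4}.
\end{equation}
The upper bound is the submean inequality on balls of radius $r^5$. For the lower bound at $x$, the Ohsawa-Takegoshi theorem \cite{OT} gives a holomorphic function $F$ on $x+\B_1$ with $F(x)=e^{ku(x)}$ and $\int|F|^2e^{-2k\tilde u}\beta^n\lesssim1$. Multiply $F$ by a cut-off function equal to $1$ on $x+\B_{1/2}$, and correct the product by \cite[Theorem 4.4.2]{Hormander} with the weight $2k\tilde u+2n\log|z-x|$. The result is an entire function $P$ with $P(x)=F(x)$ and $\|P\|\lesssim1$. This proves \eqref{eq-berg}.

Let $s$ be the vector with components $p_i$ and $z_jp_i$, so that $|s|^2=(1+|z|^2)|p|^2$. Its components span the polynomials of degree at most $d:=k\Lambda+2$. Define $s'$ from $v$ in the same way. On $\B_{7/4}$ we have
\begin{equation}\label{eq-ss}
|s|\gtrsim e^{ku},\qquad\log|s|=ku+O(\ell),\qquad\log|s'|=kv+O(\ell).
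\end{equation}

\medskip\noindent\emph{Step 2: a random hypersurface.} Let $P:=\sum a_is_i$, where the $a_i$ are independent standard complex Gaussian variables. Put $Z:=\{P=0\}\subset\C^n$. Almost surely, the closure $Y$ of $Z$ in $\PP^n$ is smooth of degree $d$, and $Z$ contains no line of direction $e$. We claim that on an event $\mathcal G$ of probability at least $3/4$ we have in addition
\begin{equation}\label{eq-dP}
\log|dP|=ku+O(\ell)\quad\text{on } Z\cap\B_{3/2}.
\end{equation}

The vector $a$ has $O(r^{-2n})$ components, so $|a|\le r^{-n-1}$ with probability at least $7/8$. In that case \eqref{eq-ss} and Cauchy's inequalities bound the first and second derivatives of $P$ on $\B_{5/3}$ by $r^{-C_2}e^{ku}$, for some constant $C_2$. This gives the upper bound in \eqref{eq-dP}.

The covariance matrix of the Gaussian vector $(P(z),dP(z))/|s(z)|\in\C^{n+1}$ has determinant $\det(\partial_i\bar\partial_j\log|s|^2)\ge\det(\partial_i\bar\partial_j\log(1+|z|^2))$. So this vector has uniformly bounded density for $z\in\B_{3/2}$, and
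$$\mathrm{Prob}\big(|P(z)|+|dP(z)|\le te^{ku(z)}\big)\lesssim t^{2n+2}.$$
Put $b:=(n+1)C_2+5$, and take an $r^b$-net of $\B_{3/2}$ with $O(r^{-2nb})$ points. Suppose that the derivative bounds hold and that $|dP|\le r^be^{ku}$ somewhere on $Z\cap\B_{3/2}$. Then $|P|+|dP|\lesssim r^{b-C_2}e^{ku}$ at a point of the net. The probability of this is $O(r^{-2nb+(2n+2)(b-C_2)})=O(r^{10})$, which proves the claim.

Put $S:=Z\cap\{u<v-\eta\}$. Let $x\in E$, and let $\tau$ be the corresponding radius. For each $z$, the variable $\log(|P(z)|/|s(z)|)$ has the law of $\log|a_1|$, which is integrable. Suppose that $P$ has no zero on $x+\D_\tau e$. By Jensen's formula and \eqref{eq-ss}, the value of $\log(|P|/|s|)$ at $x$ then exceeds its mean on the circle by at least $k\eta/2$. By Markov's inequality, this has probability at most $1/2$. Hence $x\in S+\D_re$ with probability at least $1/2$, and Fubini's theorem gives
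\begin{equation}\label{eq-fub}
\mu(E)\le4\,\mathbb E\big[\mathbf 1_{\mathcal G}\,\mu(S+\D_re)\big].
\end{equation}

\medskip\noindent\emph{Step 3: a metric adapted to $S$.} Assume that $\mathcal G$ holds. The vector $\sigma:=(s,e^{-k\eta/2}s')$ defines an embedding of $\PP^n$ by forms of degree $d$, and $\theta:=\ddc\log|\sigma|\ge\FS$. Let $\Theta\ge\theta$ be the form on $Y$ given by Lemma \ref{le-KE}, and let $S'$ be the $r_0$-neighborhood of $S$ for $\Theta$.

By \eqref{eq-ss} we have $2|s|\le e^{-k\eta/2}|s'|$ on $S$. The choice of $r_0$ then shows that $S'\subset\B_{5/4}$ and that $|s|\le e^{-k\eta/2}|s'|$ on $S'$. Using \eqref{eq-ss} again, we get $S'\subset\{u<v-\eta/4\}$. Thus Lemma \ref{le-tube} yields
\begin{equation}\label{eq-tubeS}
\mu(S+\D_re)\lesssim A\ell^{-q}\int_{Z\cap\{u<v-\eta/4\}}\Theta^{n-1}.
\end{equation}

To bound this volume we estimate a potential of $\Theta$. Define $\Psi$ on $Z$ by
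$$\Theta^{n-1}=e^{2\Psi}|\sigma|^{-6n}|dP|^{-2}\beta^{n-1}.$$
Up to a constant, $|dP|^{-2}\beta^{n-1}$ is the squared modulus of the Poincar\'e residue of $dz_1\wedge\dots\wedge dz_n/P$, a holomorphic volume form on $Z$. Hence $\Ric\Theta=-\ddc\Psi+3n\theta$, that is, $\ddc\Psi=\Theta$. Put $U:=ku+3nk\max\{u,v-\eta/2\}$. By \eqref{eq-ss} and \eqref{eq-dP},
$$\Theta^{n-1}=e^{2(\Psi-U)+O(\ell)}\beta^{n-1}\quad\text{on } Z\cap\B_{3/2}.$$
Since $\Theta\ge\FS$, we get $\Psi\ge U-O(\ell)$ there. Since $\int_Y\Theta^{n-1}\lesssim d^n\lesssim r^{-2n}$, we also get
$$\int_{Z\cap\B_{3/2}}e^{2(\Psi-U)}\beta^{n-1}\le e^{O(\ell)}.$$
Nonnegative psh functions on $Z$ satisfy the submean inequality over Euclidean balls with a dimensional constant, by the Lelong-Jensen formula. Applied to $e^{2\Psi}$ on balls of radius $r^5$, it gives $\Psi\le U+O(\ell)$ on $Z\cap\B_{5/4}$.

Consequently $w:=\Psi/((3n+1)k)$ satisfies $u-\eta\le w\le\max\{u,v-\eta/8\}+\eta$ on $Z\cap\B_{5/4}$. Lemma \ref{le-comp}, applied on this manifold to $u$, $v-\eta/8$ and $w$, gives
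\begin{equation}\label{eq-vol}
\int_{Z\cap\{u<v-\eta/4\}}\Theta^{n-1}\lesssim k^{n-1}\int_{\{u<v-\eta/8\}}[Z]\wedge(\ddc u)^{n-1}.
\end{equation}

\medskip\noindent\emph{Step 4: expectation.} The function $\mathbb E\log|P|-\log|s|$ is constant, so the expectation of the current $[Z]$ is $\ddc\log|s|$. From \eqref{eq-fub}, \eqref{eq-tubeS} and \eqref{eq-vol} we obtain
$$\mu(E)\lesssim A\ell^{-q}k^{n-1}\int_{\{u<v-\eta/8\}}\ddc\log|s|\wedge(\ddc u)^{n-1}\lesssim A\ell^{-q}k^n\int_{\{u<v\}}(\ddc u)^n.$$
The last inequality is Lemma \ref{le-comp} on $\B_{7/4}$ with $w=k^{-1}\log|s|$. As $k\lesssim\ell/\eta$, the proof is complete.
\end{proof}

We now sum over all scales below a given one. The series converges because $q>n$.

\begin{proposition}\label{pro-all}
For every $B\ge1$ there are $C,\delta_*>0$, depending only on $n,q,B$, with the following property. Let $0<\delta<\delta_*$, $L:=|\log\delta|$ and $L^{-B}\le\eps\le1$. Let $u$ and $v$ be continuous psh functions on $\B_4$ and $\B_3$ respectively, both bounded by $B$. Assume that on $\B_3$
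$$\hat u_{\delta^{2/3}}\le u+B\eps,\qquad v\le\hat u_\delta,\qquad v\text{ is $(\eps/\delta)$-Lipschitz},\qquad\{u<v\}\subset\B_1.$$
Then
$$\mu(\{u<v-5\eps\})\le CA\,\eps^{-n}L^{n-q}\int_{\{u<v\}}(\ddc u)^n.$$
\end{proposition}

\begin{proof}
Let $\kappa:=\min\{1,\gamma_q/2\}$. For $j\ge0$ put
$$\delta_j:=\delta^{2^j},\qquad\eps_j:=c\,2^{-\kappa j}\eps,\qquad u_j:=u*\chi_{\delta_{j+1}},$$
where $c=c(\kappa)>0$ is such that $\sum\eps_j<\eps$. If $\delta$ is small, Proposition \ref{pro-one} applies to the pair $(u_j,v-\eps)$ with $r=\delta_j$ and $\eta=\eps_j/2$, for every $j$ and every unit vector $e$. Let $E_{j,e}$ be the resulting set. Since $u\le u_j\le u+B\eps$, Lemma \ref{le-comp} gives
$$\int_{\{u_j<v-\eps\}}(\ddc u_j)^n\le(3B)^n\int_{\{u<v\}}(\ddc u)^n.$$
Therefore
\begin{equation}\label{eq-Eje}
\mu(E_{j,e})\lesssim2^{-j(q-n)/2}A\,\eps^{-n}L^{n-q}\int_{\{u<v\}}(\ddc u)^n.
\end{equation}

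Let $x$ satisfy $u(x)<v(x)-5\eps$. We show that, for some $j$, the point $x$ belongs to $E_{j,e}$ for at least half of the directions $e$. The proposition then follows by averaging \eqref{eq-Eje} over $e$ and summing over $j$.

Since $\hat u_\delta(x)\ge v(x)$, there is $\tau_0<\delta$ with $\hat u_{\tau_0}(x)=u(x)+\eps$. Put $\tau_j:=\min\{\tau_0,\delta_j\}$. The differences $\hat u_{\tau_j}(x)-\hat u_{\tau_{j+1}}(x)$ add up to $\eps$, so one of them exceeds $\eps_j$. Fix such a $j$ and write $\tau:=\tau_j$. Then $\tau_{j+1}=\delta_{j+1}<\tau$, and
$$u_j(x)\le\hat u_{\delta_{j+1}}(x)<\hat u_\tau(x)-\eps_j.$$
We have $|\log\tau|\ge2^jL$ and $\kappa\le1$. So, for small $\delta$, both quantities estimated in Lemma \ref{le-slope} are at most $\eps_j/4$.

The means of $u$ on the circles $x+(\partial\D_\tau)e$ are at most $\hat u_\tau(x)$, and their average over $e$ is $M_\tau$. Hence at least half of them are at least $\hat u_\tau(x)-\eps_j/2$. On these circles the mean of $u_j\ge u$ exceeds $u_j(x)+\eps_j/2$. Finally, on $x+\overline\B_\tau$ we have
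$$u_j\le\hat u_{2\tau}(x)\le u(x)+2\eps<v(x)-3\eps\le v-2\eps.$$
Thus $x\in E_{j,e}$ for these directions.
\end{proof}

We return to $X$. Each point is the center of a chart $\B_4$ in which $\omega$ is uniformly equivalent to $\beta$ and uniformly bounded in $\mathcal C^1$. In each such chart we fix a function $\rho$, uniformly bounded in $\mathcal C^2$, with $\ddc\rho\ge\omega$. If $\omega$ is K\"ahler we take $\ddc\rho=\omega$. We also fix $c_1\in(0,1]$ with $2c_1\beta\le\omega$ in all these charts. The next lemma is a local form of Ko{\l}odziej's stability estimate.

\begin{lemma}\label{le-stab}
Let $q>2$, $\varphi\in\K_{A,q}$ and $\mu:=\omega_\varphi^n$. In one of the above charts, let $\psi$ be a continuous $\omega$-psh function on $\B_3$ with $F:=\{\varphi<\psi\}\subset\B_1$. Then $\psi-\varphi\le C\mu(F)^{1/(2n)}$, where $C=C(X,\omega,A,q)$.
\end{lemma}

\begin{proof}
We have $\mathbf 1_F\mu\lesssim\mu(F)^{1/2}\Capa^{q/2}$, and $q/2>1$. By \cite{K98,K05} and homogeneity, there is a bounded psh function $w$ on $\B_3$ with
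$$(\ddc w)^n=\mathbf 1_F\mu,\qquad-C\mu(F)^{1/(2n)}\le w\le0.$$
Then $\omega_\varphi^n\le\omega_{\psi+w}^n$ on $F$, and $\varphi-\psi-w$ has nonnegative lower limit at $\partial F$. For bounded $\omega$-psh functions on a bounded open subset of $\C^n$, these two properties imply $\varphi\ge\psi+w$. See \cite{BT} if $\omega$ is K\"ahler, and \cite[Corollary 3.4]{KN15} in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $\varphi\in\K_{A,q}$ with $\sup_X\varphi=0$, and put $\mu:=\omega_\varphi^n$. Apply Lemma \ref{le-stab} at a minimum point of $\varphi$, with $\psi=\min\varphi+c_1(1-|z|^2)$. It gives $\mu(\{\varphi<\min\varphi+1\})\gtrsim1$. On the other hand, $\capa_\omega(\{\varphi<-t\})\lesssim1/t$ by the Chern-Levine-Nirenberg inequality. We recover the known bound $\varphi\ge-M$, with a uniform constant $M\ge1$.

Let $m(\delta):=\sup\{|\varphi(x)-\varphi(y)|:\dist(x,y)\le\delta\}$. As in \cite{K08}, we work at a scale where $m$ varies slowly. We will find a uniform $\delta_0>0$ such that
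\begin{equation}\label{eq-rec}
m(\delta)\le\max\big\{|\log\delta|^{-\gamma},\,2^{-\gamma}m(\sqrt\delta)\big\}\quad\text{for }0<\delta<\delta_0.
\end{equation}
Iterating \eqref{eq-rec} gives $|\log\delta|^\gamma m(\delta)\le\max\{1,M|\log\delta_0|^\gamma\}$, which is the theorem.

Suppose that \eqref{eq-rec} fails at $\delta$. With $L:=|\log\delta|$ and $m:=m(\delta)$, this means that
$$m>L^{-\gamma}\quad\text{and}\quad m(\sqrt\delta)<2^\gamma m.$$
We derive a contradiction when $\delta$ is small. Put
$$\Phi(x):=\max_{\dist(x,y)\le\delta}\varphi(y),\qquad t:=\frac m{4M},\qquad h:=\frac{c_1t}4,\qquad m':=\max_X\big((1-t)\Phi-\varphi\big).$$
Then $t\le1/4$, $m\lesssim h\le m/16$ and $m'\ge m$. Work in the chart centered at a point where $m'$ is attained, and put $u:=\varphi+\rho$. The bound on $m(\sqrt\delta)$ gives $\hat u_{\delta^{2/3}}\le u+O(m)$ on $\B_3$.

A geodesic ball of radius $\delta$ lies between two Euclidean balls with the same center and with radii comparable to $\delta$. Moreover $\delta=O(m/L)$. So Lemma \ref{le-slope} shows that, on $\B_3$, the four functions
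\begin{equation}\label{eq-four}
\Phi+\rho,\qquad\hat u_\delta,\qquad u*\chi_\delta,\qquad\varphi*\chi_\delta+\rho
\end{equation}
differ by $O(m/L)$. Differentiating the kernel in $(u-\hat u_\delta(x))*\chi_\delta$ at $x$, we also get $|\nabla(u*\chi_\delta)|\lesssim m/(L\delta)$ from the same lemma. Define
$$\psi:=(1-t)\,\varphi*\chi_\delta-c_1t|z|^2-m'+3h,\qquad v:=\psi+\rho.$$
Since $\ddc(\varphi*\chi_\delta)\ge-(1+O(\delta))\omega$, the function $\psi$ is $\omega$-psh, and $v$ is psh. From \eqref{eq-four} we read off, for small $\delta$,
\begin{align*}
v-\hat u_\delta&\le tM-m'+3h+O(m/L)\le0&&\text{on }\B_3,\\
v-u&\le-h+O(m/L)<0&&\text{on }\B_3\setminus\B_1,\\
v(0)-u(0)&=3h+O(m/L)\ge2h.
\end{align*}

Fix an integer $J\ge1$ with
\begin{equation}\label{eq-J}
J(\gamma_q-\gamma)>2\gamma.
\end{equation}
If $\omega$ is not K\"ahler, then $\gamma<\gamma_q/3$ and we take $J=1$. Put $\eps:=h/(5J)$ and $F_i:=\{u<v-5i\eps\}$ for $0\le i\le J$. For small $\delta$, the pairs $(u,v-5i\eps)$ satisfy the hypotheses of Proposition \ref{pro-all} with a uniform $B$. Since $\eps\gtrsim L^{-\gamma}$, we get
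$$\mu(F_{i+1})\lesssim L^{-n(\gamma_q-\gamma)}\int_{F_i}(\ddc u)^n\quad\text{for }0\le i<J.$$
For $i=0$ the integral is uniformly bounded. If $\omega$ is K\"ahler, it equals $\mu(F_i)$ for every $i$. So in both cases $\mu(F_J)\lesssim L^{-nJ(\gamma_q-\gamma)}$. Now $F_J=\{\varphi<\psi-h\}$, and Lemma \ref{le-stab} gives
$$L^{-\gamma}\lesssim h\le\psi(0)-h-\varphi(0)\lesssim\mu(F_J)^{1/(2n)}\lesssim L^{-J(\gamma_q-\gamma)/2}.$$
By \eqref{eq-J}, this is impossible once $L$ exceeds a uniform constant. This proves \eqref{eq-rec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dist}]
Following \cite{Vu}, we regularize and restrict to lines. In a chart we have $df\wedge\dc f\le\ddc u$ with $u=\varphi+\rho$. Convolution preserves this inequality, by Cauchy-Schwarz, and it preserves the modulus of continuity of $u$. So we may assume that $f$ and $u$ are smooth, and work on the complex line through two nearby points $x,y$.

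Jensen's formula on $x+\D_{\sqrt r}$ and Theorem \ref{th-main} give
\begin{equation}\label{eq-energy}
\int_{x+\D_r}df\wedge\dc f\le\int_{x+\D_r}\ddc u\lesssim|\log r|^{-1-\gamma}.
\end{equation}
Let $\bar f(r)$ be the mean of $f$ on $x+\partial\D_r$. Integrating along rays and using Cauchy-Schwarz, we obtain $|\bar f(r)-\bar f(r^2)|\lesssim|\log r|^{-\gamma/2}$. Summing over the radii $r^{2^j}$ gives $|\bar f(r)-f(x)|\lesssim|\log r|^{-\gamma/2}$. The same bound follows for the mean of $f$ on $x+\D_r$, and likewise at $y$. For $r=|x-y|$, the means on the two discs differ by $O(|\log r|^{-(1+\gamma)/2})$, by \eqref{eq-energy} and the Poincar\'e inequality on $x+\D_{2r}$. This proves the first assertion.

For the second, take $f=d_\varphi(x,\cdot)$. This function is continuous on $X\setminus V$, lies in $W^{1,2}(X)$, and satisfies $df\wedge\dc f\le\omega_\varphi$; see \cite[Section 1 and Lemma 2.1]{Vu} and \cite[Proposition 3.1]{DS}.
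\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-stab}]
By Theorem \ref{th-main}, the sequence $(\varphi_j)$ is relatively compact in $\mathcal C^0(X)$. The Monge-Amp\`ere operator is continuous under uniform convergence. So all cluster values have the same Monge-Amp\`ere measure and the same supremum, and they coincide by uniqueness \cite{GZ}. For $q<n$, normalize the functions of Theorem \ref{th-sharp}(i), and pass to a subsequence along which $\omega_{\varphi_N}^n$ converges weakly. This subsequence is not equicontinuous.
\end{proof}

It remains to construct the examples. Let $Q_0:=[0,1)^{2n}$ be the fundamental cube of the lattice $\mathbb Z[i]^n$. The abelian variety $\C^n/\mathbb Z[i]^n$ has a smooth very ample divisor whose class is represented by $c_0\beta$ for some $c_0>0$. Let $D\subset\C^n$ be its preimage. Since $n\ge2$, the Lefschetz hyperplane theorem shows that $D$ is connected. Let $g\le0$ be a periodic function with $\ddc g=[D]-c_0\beta$. Then $e^g$ is comparable to the distance to $D$, and $|dg|\lesssim e^{-g}$. For large integers $N$ put
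$$g_N(z):=N^{-2}g(Nz),\qquad T_N:=\{g_N\le-2\},\qquad\nu_N:=N^{-2}e^{-2g(Nz)}\,\mathbf 1_{\B_1\setminus T_N}\Leb.$$
The measures $\nu_N$ concentrate in very thin tubes around $N^{-1}D$. The next lemma shows that they are nevertheless dominated by capacity. Its last step adapts an argument of Dinew-Ko{\l}odziej \cite{DK} for Hessian capacities.

\begin{lemma}\label{le-ex}
For every $\eps>0$ there is $c>0$ such that, for all large $N$ and all compact sets $K\subset\B_1$,
$$\Capa(K)\ge c\,\nu_N(K)^\eps\max\{\nu_N(K),N^{-2n}\}^{1/n}.$$
\end{lemma}

\begin{proof}
\emph{Step 1: one cube.} We claim that there are $R,\alpha>0$ with the following property. Let $0<t\le1$, and let $u$ be a negative psh function on $\B_R$ with $u\ge-1$ at some point of $Q_0\cap\{e^g\le t\}$. Then
\begin{equation}\label{eq-skoda}
\int_{Q_0\cap\{e^g\le t\}}e^{-\alpha u}\,d\Leb\lesssim t^2.
\end{equation}
Choose $R$ so that the $2$-neighborhood $Q'$ of $Q_0$ is relatively compact in $\B_{R-1}$, and $D\cap Q'$ lies in one connected component $D'$ of $D\cap\B_{R-1}$. For $t$ bounded away from $0$, \eqref{eq-skoda} is Skoda's uniform integrability theorem.

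For small $t$, take finitely many unit coordinate polydiscs $(w',w_n)$ inside $Q'$ in which $D=\{w_n=0\}$, such that the sets $\{|w'|<1/4,\ w_n=0\}$ cover $D\cap\overline Q_0$. For a suitable constant $C$, the function $\hat u_{Ct}$ is psh and negative on $D'$, and is at least $-1$ somewhere on a fixed compact subset of $D'$. Such functions form a relatively compact family in $L^1_{\mathrm{loc}}(D')$. Hence their suprema on the sets of the cover are uniformly bounded from below.

It follows that, for a large constant $C'$, the supremum of $u$ on each set $\{|w'|<1/2,\ |w_n|<C't\}$ is uniformly bounded from below. These sets cover $Q_0\cap\{e^g\le t\}$. Skoda's theorem in the coordinates $(w',w_n/(2C't))$ now gives \eqref{eq-skoda}.

Apply \eqref{eq-skoda} with $t=e^{-j}$ for $0\le j<2N^2$, and sum over the shells $\{-j-1<g\le-j\}$. If $u\ge-1$ at some point of $Q_0\cap\{g\le-2N^2\}$, we get
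\begin{equation}\label{eq-skoda2}
N^{-2}\int_{Q_0\cap\{g>-2N^2\}}e^{-\alpha u-2g}\,d\Leb\lesssim1.
\end{equation}

\medskip\noindent\emph{Step 2: from $K$ to a union of tubes.} Tile $\C^n$ by the cubes $Q=N^{-1}(Q_0+a)$, $a\in\mathbb Z[i]^n$. There are $O(N^{2n})$ of them meeting $\B_1$, and \eqref{eq-skoda2} with $u=-1$ gives $\nu_N(Q)\lesssim N^{-2n}$. We may assume that $\sigma:=\nu_N(K)>0$. Let $U$ be the union of the cubes with $\nu_N(K\cap Q)\ge c'\sigma N^{-2n}$. If the constant $c'$ is small, then $\nu_N(K\cap U)\ge\sigma/2$, and so
$$V:=\Leb(U)\gtrsim\max\{\sigma,N^{-2n}\}.$$

Let $u_K$ be the regularized relative extremal function of $K$ in $\B_3$. It is negative, equals $-1$ almost everywhere on $K$, and has Monge-Amp\`ere mass $\Capa(K)$. Let $x\in U\cap T_N$. Rescale the cube containing $x$ to $Q_0$, and apply \eqref{eq-skoda2} to $u_K/|u_K(x)|$. We obtain $\sigma e^{\alpha/|u_K(x)|}\lesssim1$, hence $|u_K(x)|\gtrsim\sigma^\eps$. Since $\Capa(\{u_K\le-t\})\le t^{-n}\Capa(K)$ for $t>0$, we conclude that
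\begin{equation}\label{eq-fill}
\Capa(K)\gtrsim\sigma^{n\eps}\Capa(U\cap T_N).
\end{equation}

\medskip\noindent\emph{Step 3: the capacity of the tubes.} Let $p>1$ be close to $1$. Choose a smooth positive function $f$ on $\overline\B_4$ with $f\ge1/V$ on $U$ and $\|f\|_{L^p}\le2V^{1/p-1}$. Let $\psi$ be the smooth psh solution of $\det(\partial_i\bar\partial_j\psi)=f$ on $\B_4$ with zero boundary values \cite{CKNS}. By \cite{K98}, $\|\psi\|_\infty\lesssim\|f\|_{L^p}^{1/n}\lesssim V^{-\eps}$.

For a cube $Q\subset U$, let $H_Q$ be the constant form obtained by averaging $\ddc\psi$ over $Q$. The concavity of $\det^{1/n}$ gives $H_Q^n\gtrsim V^{-1}\beta^n$, and therefore $\beta\wedge H_Q^{n-1}\gtrsim V^{-(n-1)/n}\beta^n$. Let $\tilde\psi(z)$ be the mean of $\psi$ on $z+\B_{2n/N}$. For $z\in Q$ this ball contains $Q$, so $\ddc\tilde\psi\gtrsim H_Q$ on $Q$.

The function $v:=\max\{g_N,-2\}+c_0|z|^2$ is psh and uniformly bounded on $\B_3$, and $\ddc v$ is supported in $T_N$. Stokes' formula on the torus $\C^n/N^{-1}\mathbb Z[i]^n$ gives
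$$\int_Q\ddc v\wedge H_Q^{n-1}=c_0\int_Q\beta\wedge H_Q^{n-1}.$$
Summing over the cubes of $U$, we get
$$V^{1/n}\lesssim\int_{U\cap T_N}\ddc v\wedge(\ddc\tilde\psi)^{n-1}\lesssim V^{-(n-1)\eps}\Capa(U\cap T_N).$$
Together with \eqref{eq-fill} and $V\gtrsim\sigma$, this gives $\Capa(K)\gtrsim\sigma^{(2n-1)\eps}V^{1/n}$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp}]
Put $\lambda_N:=N^{-2\gamma}$. In both cases we have
\begin{equation}\label{eq-domex}
\lambda_N^n\,\nu_N\lesssim\Capa^q.
\end{equation}
In case (i), this is Lemma \ref{le-ex} with $\eps=1/q-1/n$. In case (ii), take $\eps$ small and use
$$\max\{\sigma,N^{-2n}\}^{1/n}\ge\sigma^{1/q-\eps}N^{-2n(1/n-1/q+\eps)}.$$
The lemma then gives $\nu_N\lesssim N^{2n(\gamma_q+q\eps)}\Capa^q$, which implies \eqref{eq-domex}.

Fix a chart $\B_4$ of $X$. Let $b\le2$ be a smooth function with $b=2$ on $\B_{1/2}$ and $b=-1$ outside $\B_{3/4}$. Let $\vartheta$ be a smooth convex function on $\mathbb R$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta'=1$ on $[1,\infty)$. For a small constant $\kappa>0$, put
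$$f_N:=g_N+b,\qquad\phi_N:=\kappa\,\vartheta(f_N).$$
The function $\phi_N$ vanishes on $T_N$ and outside $\B_{3/4}$, so it extends by zero to a smooth function on $X$. We have
\begin{equation}\label{eq-hess}
\omega_{\phi_N}=\big[\omega+\kappa\vartheta'(f_N)(\ddc b-c_0\beta)\big]+\kappa\vartheta''(f_N)\,df_N\wedge\dc f_N.
\end{equation}
Choose $\kappa$, independent of $N$, so that the bracket lies between $\omega/2$ and $2\omega$. The last term has rank at most one, it vanishes on $T_N$, and $|df_N|^2\lesssim1+N^{-2}e^{-2g(Nz)}$. Hence
\begin{equation}\label{eq-MAex}
\omega_{\phi_N}>0\quad\text{and}\quad\omega_{\phi_N}^n\lesssim\omega^n+\nu_N.
\end{equation}

Pick $x_N\in N^{-1}D\cap\B_{1/4}$. Moving from $x_N$ in a normal direction, we find a point $y_N$ with $g_N(y_N)=-1$ and $|x_N-y_N|\lesssim e^{-N^2}$. Then
$$\LL(x_N,y_N)\gtrsim N^2\quad\text{and}\quad\phi_N(y_N)-\phi_N(x_N)=\kappa\vartheta(1)>0.$$
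Along any path from $x_N$ to $y_N$, the function $\max\{f_N,0\}$, extended by zero to $X$, goes from $0$ to $1$. So \eqref{eq-hess} gives
$$d_{\phi_N}(x_N,y_N)\gtrsim\int_0^1\sqrt{\vartheta''(t)}\,dt>0.$$

In case (i), take $\varphi_N:=\phi_N$. Smooth volume forms are dominated by every power of the capacity, so \eqref{eq-domex} and \eqref{eq-MAex} show that $\varphi_N\in\K_{A,q}$ with $A$ independent of $N$.

In case (ii), we first flatten $\omega$ near a point. Take a local potential $\rho$ of $\omega$ with a strict minimum, equal to $0$, at this point. Let $\vartheta_0$ be a smooth convex function which is constant near $(-\infty,0]$ and is the identity beyond a small positive value. Then $\varphi_0:=\vartheta_0(\rho)-\rho$ extends by zero to a smooth $\omega$-psh function, and $\omega_{\varphi_0}=0$ on an open set. Choose the chart $\B_4$ above inside this set, and put
$$\varphi_N:=(1-\lambda_N)\varphi_0+\lambda_N\phi_N.$$
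The form $\omega_{\varphi_N}$ is at least $\lambda_N\omega_{\phi_N}$, with equality on $\B_1$, and it is uniformly bounded outside $\B_1$. By \eqref{eq-domex} and \eqref{eq-MAex}, $\varphi_N\in\K_{A,q}$ with $A$ independent of $N$. Finally,
$$\varphi_N(y_N)-\varphi_N(x_N)\ge\lambda_N\kappa\vartheta(1)-O(e^{-N^2})\gtrsim\lambda_N,\qquad d_{\varphi_N}(x_N,y_N)\gtrsim\lambda_N^{1/2}.$$
Since $\lambda_N\gtrsim\LL(x_N,y_N)^{-\gamma}$, the theorem follows.
\end{proof}

\end{document}
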